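\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}
\newtheorem{corAlph}[thmAlph]{Corollary}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exmpAlph}{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sol}{Sol}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfG}{\mathbf{G}}

\title{Biautomatic lattices in products with trees}
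\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a biautomatic uniform lattice in the product of a semisimple Lie group and the automorphism group of a tree is reducible. This proves a conjecture of Hughes--Valiunas, and removes from it the hypothesis that the lattice is not residually finite. It follows that a uniform $S$-arithmetic lattice is not biautomatic if it has a non-compact archimedean factor and a non-archimedean factor of rank one. Both results come from a theorem about biautomatic groups acting on the product of a $\CAT(0)$ space and a tree. We also describe the biautomatic groups of cohomological dimension three that have a model geometry not dominated by a locally finite graph.
\end{abstract}
\maketitle

\section{Introduction}

A biautomatic structure on a group is a system of normal forms that is recognised by a finite state automaton, and that varies in a Lipschitz way with both endpoints \cite{ECHLPT}. Hyperbolic groups have such structures, and so do groups acting geometrically on $\CAT(0)$ cube complexes \cite{NR}. Leary--Minasyan showed that non-positive curvature alone is not enough: they found groups that act geometrically on the product of a Euclidean plane and a tree, but are not biautomatic \cite{LM}. In this article we determine what happens when the Euclidean plane is replaced by a symmetric space of non-compact type.

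Following Margolis \cite{Mar}, a \emph{model geometry} of a finitely generated group $\Gamma$ is a proper quasi-geodesic metric space on which $\Gamma$ acts geometrically. Margolis showed that model geometries with a non-compact connected group of symmetries are accounted for by \emph{commensurated} subgroups, i.e.\ subgroups commensurable to all their conjugates. One possibility is that $\Gamma$ commensurates a uniform lattice $\Lambda$ in a semisimple Lie group, and that the action of $\Lambda$ on the symmetric space $X$ extends to $\Gamma$. Then $\Gamma$ acts geometrically on the product of $X$ and a locally finite graph. We study the case where this graph is a tree.

\textbf{Unless stated otherwise, trees are locally finite and have infinitely many ends.} We begin with three examples.

\begin{exmpAlph}\label{exmp:prod}
The direct product of a closed hyperbolic surface group and a finitely generated non-abelian free group acts geometrically on $\bbH^2\times T$ for a tree $T$. It is a product of hyperbolic groups, so is biautomatic.
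\end{exmpAlph}

\begin{exmpAlph}\label{exmp:arith}
Let $\Gamma$ be the group of quaternions $a+bi+cj+dij$, where $i^2=-1$, $j^2=3$ and $ji=-ij$, such that
\[a,b,c,d\in\bbZ[1/5]\qquad\text{and}\qquad a^2+b^2-3c^2-3d^2=1.\]
Then $\Gamma/\{\pm1\}$ is a uniform lattice in $\PSL(2,\bbR)\times\PSL(2,\bbQ_5)$ with dense projection to each factor. Thus $\Gamma$ acts geometrically on $\bbH^2\times T$, with $T$ the $6$-regular tree. It is finitely generated and linear, hence residually finite.
\end{exmpAlph}

\begin{exmpAlph}\label{exmp:hnn}
Let $\Lambda$ be a uniform lattice in $\Isom(X)$, and suppose $t\in\Isom(X)$ conjugates one proper finite index subgroup of $\Lambda$ to another. The corresponding HNN extension $\Gamma$ acts geometrically on $X\times T$, where $T$ is its Bass--Serre tree. If $\Lambda$ is arithmetic, $t$ can be chosen so that $\Gamma$ has non-discrete image in $\Isom(X)$.
\end{exmpAlph}

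A lattice in a product of a Lie group and $\Aut(T)$ is called \emph{irreducible} if its projections are non-discrete and it is not virtually a direct product of two infinite groups. Hughes--Valiunas proved that a particular irreducible lattice of the kind in Example \ref{exmp:hnn}, with $X=\bbH^2$, is not biautomatic. They then proposed the following.

\begin{conj*}[{Hughes--Valiunas \cite[\S1]{HV}}]
Let $H$ be a semisimple real Lie group with trivial centre and no compact factors, and let $T$ be a unimodular leafless tree such that $\Aut(T)$ is non-discrete. An irreducible uniform lattice in $H\times\Aut(T)$ that is not residually finite is not biautomatic.
\end{conj*}

As in the definition of irreducibility in \cite[\S2.1]{HV}, $\Aut(T)$ is understood to act cocompactly on $T$. Our main result proves this conjecture, with no hypothesis concerning residual finiteness.

\begin{thmAlph}\label{thm:main}
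Let $H$ be a semisimple Lie group with trivial centre, finitely many components and no compact factors. Let $T$ be a leafless tree on which $\Aut(T)$ acts cocompactly, and let $\Gamma$ be a uniform lattice in $H\times\Aut(T)$. If $\Gamma$ is biautomatic, then:
\begin{enumerate}
\item the projections of $\Gamma$ to $H$ and to $\Aut(T)$ are discrete;
\item some finite index subgroup of $\Gamma$ is the direct product of a uniform lattice in $H$ and a non-abelian free group.
\end{enumerate}
In particular, an irreducible uniform lattice in $H\times\Aut(T)$ has no biautomatic subgroup of finite index.
\end{thmAlph}

When $H$ has real rank one, its uniform lattices are hyperbolic. In that case Theorem \ref{thm:main} gives a characterisation: $\Gamma$ is virtually biautomatic if and only if it is reducible.

Theorem \ref{thm:main} is a consequence of a result in which no Lie group appears. When we say that $\Gamma$ \emph{acts geometrically on $X\times T$}, we mean that it acts on $X$ by isometries and on $T$ by automorphisms, and that the diagonal action is proper and cocompact. We write $\partial X$ for the visual boundary of $X$.

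\begin{thmAlph}\label{thm:orbit}
Let $X$ be a proper $\CAT(0)$ space, let $T$ be a tree, and let $\Gamma$ be a biautomatic group acting geometrically on $X\times T$. Suppose the stabiliser of a vertex of $T$ preserves no probability measure on $\partial X$. Then there is a point $x\in X$ whose stabiliser acts cocompactly on $T$. Moreover, the orbit $\Gamma x$ meets each bounded subset of $X$ in a finite set.
\end{thmAlph}

The hypothesis on measures cannot be omitted. The biautomatic group $\bbZ\times F_2$ acts geometrically on $\bbR\times T$ with a generator of $F_2$ translating $\bbR$ by an irrational amount, and then all orbits in $\bbR$ are dense.

Whether $S$-arithmetic lattices are biautomatic is a well-known open problem, and is part of Problem 34 in McCammond's list \cite{McC}. Hughes--Valiunas single out the case of $\PSL(2,\bbR)\times\PSL(2,\bbQ_p)$, which their method does not reach \cite[\S1]{HV}. Since $X$ may have buildings among its factors, Theorem \ref{thm:orbit} settles this case and many others.

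\begin{corAlph}\label{cor:arith}
Let $k$ be a number field and let $\bfG$ be a simply connected, absolutely almost simple, $k$-anisotropic group. Let $S$ be a finite set of places containing the archimedean ones. Suppose $\bfG(k_v)$ is non-compact for some archimedean place $v$, and that $\bfG$ has $k_w$-rank one for some non-archimedean $w\in S$. Then no subgroup of $\bfG(k)$ commensurable to $\bfG(\mathcal O_S)$ is biautomatic.
\end{corAlph}

For instance, the group in Example \ref{exmp:arith} is a residually finite $\CAT(0)$ group that is not biautomatic; compare \cite[Question 12.4]{LM}.

We next give a version of Theorem \ref{thm:main} in which no ambient Lie group is given in advance. A finitely generated commensurated subgroup $\Lambda\leq\Gamma$ is \emph{uniformly commensurated} if the commensurations of $\Lambda$ induced by conjugation are represented by quasi-isometries with uniform constants \cite{Mar}.

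\begin{corAlph}\label{cor:gog}
Let $\Lambda\leq\Gamma$ be isomorphic to a uniform lattice in a connected centre-free semisimple Lie group with no compact factors. Suppose $\Gamma$ splits as a finite graph of groups, with infinite-ended Bass--Serre tree, whose vertex and edge groups are commensurable to $\Lambda$. Suppose also that $\Lambda$ is uniformly commensurated. If $\Gamma$ is biautomatic, then it is virtually the direct product of a finite index subgroup of $\Lambda$ and a free group.
\end{corAlph}

Uniform commensuration is automatic unless a finite index subgroup of $\Lambda$ has a closed surface group as a direct factor; see Proposition \ref{prop:engulf}.

Finally, say that a model geometry is \emph{dominated by a locally finite graph} if the identity component of its isometry group is compact. This is equivalent to the definition in \cite{Mar}.

\begin{corAlph}\label{cor:cd3}
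Let $\Gamma$ be a biautomatic group of cohomological dimension three with a model geometry not dominated by a locally finite graph. Then one of the following holds:
\begin{enumerate}
\item $\Gamma$ acts geometrically on $\bbH^3$;
\item $\Gamma$ is virtually the direct product of a closed hyperbolic surface group and a non-abelian free group;
\item a finite index subgroup of $\Gamma$ has infinite centre.
\end{enumerate}
\end{corAlph}

\subsection*{Two actions of a commensurated subgroup}
Our setting fits the picture developed in \cite{Mar}. A commensurated lattice $\Lambda$ gives $\Gamma$ two coordinates, one in the symmetric space $X$ and one in the coset space $\Gamma/\Lambda$. The group $\Lambda$ acts on them in opposite ways. On the coset space it acts through a compact open subgroup of the Schlichting completion, so it preserves many probability measures. On $X$ it acts cocompactly, and preserves no probability measure even at infinity.

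A biautomatic structure gives maps from the second coordinate to the first that are equivariant up to bounded error. Given a vertex of $T$, take the normal form that travels there and ends where it began in $X$, and record its position in $X$ at a given time. Since $\partial X$ carries no invariant measure, this position is usually close to the basepoint. A finite state automaton cannot keep track of a position in $X$. We turn this into a proof that some subgroup fixes a point of $X$ and acts cocompactly on $T$.

\subsection*{Connection to earlier work}
Leary--Minasyan showed that the commensurator of a quasiconvex abelian subgroup of a biautomatic group has finite image in its abstract commensurator \cite{LM}. Valiunas removed the quasiconvexity hypothesis \cite{Val}, and Shepherd--Valiunas determined which generalised Baumslag--Solitar groups of higher rank are biautomatic \cite{SV}. Corollary \ref{cor:gog} is a semisimple counterpart of the obstruction in \cite{SV}.

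The argument of Hughes--Valiunas uses the failure of residual finiteness to show that a vertex stabiliser is quasiconvex. It then extends stable word length to geodesic currents on a surface, and compares it with hyperbolic length. Our proof uses neither quasiconvexity nor translation lengths, which is why it applies to all $H$ and to arithmetic lattices. Two of its ingredients are classical. The use of boundary measures to rule out escape to infinity goes back to Furstenberg \cite{Fur}, and counting the results of inserting a fixed subword is in the spirit of Kesten's pattern theorem \cite{Kes}.

We do not decide whether these lattices are automatic \cite[Question 1.1]{HV}. Nor do we treat $S$-arithmetic lattices with no non-archimedean factor of rank one.

\subsection*{Outline of article and discussion of proofs}
Section \ref{sec:prelim} contains preliminaries. In Section \ref{sec:vertical} we show that a random normal form travelling in the direction of $T$ spends most of its time near a fixed point of $X$. Section \ref{sec:building} proves Theorem \ref{thm:orbit}. We find a state of the automaton that such normal forms visit often, and examine the loops at this state. If one loop moved the basepoint of $X$ far, inserting it in all possible places would produce too many group elements. The loops therefore generate a group with a fixed point in $X$, and a second estimate shows that this group is cocompact on $T$. The remaining results are deduced in Section \ref{sec:app}.

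\section{Biautomatic structures and product spaces}\label{sec:prelim}

Let $A$ be a finite symmetric generating set of a group $\Gamma$, with word metric $d_A$. For a word $w$ over $A$, write $|w|$ for its length and $\overline w\in\Gamma$ for its value. For an integer $t\geq0$, let $w(t)\in\Gamma$ be the value of the prefix of length $t$, with $w(t)=\overline w$ if $t\geq|w|$.

A \emph{biautomatic structure} is a regular language $L$ over $A$ that maps onto $\Gamma$ and has the \emph{two-sided fellow traveller property}: there is a constant $K_0$ such that
\begin{equation}\label{eqn:ft}
d_A\bigl(gw(t),g'w'(t)\bigr)\leq K_0\bigl(d_A(g,g')+d_A(g\overline w,g'\overline{w'})+1\bigr)
\end{equation}
for all $g,g'\in\Gamma$, all $w,w'\in L$ and all $t\geq0$. This is the definition used in \cite{LM,HV}, extended to endpoints at arbitrary distance by the triangle inequality.

After passing to a regular sublanguage, we may and always do assume that $L\to\Gamma$ is a bijection \cite[Theorem 2.5.1]{ECHLPT}. Then $|w|$ is bounded above by a linear function of $d_A(1,\overline w)$ for $w\in L$ \cite[Lemma 2.3.9]{ECHLPT}.

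Fix a deterministic automaton accepting $L$, with finite set of states $\Sigma$. A \emph{loop at $q\in\Sigma$} is a word leading from $q$ to $q$. If $w_1w_2\in L$ and $w_1$ leads from the initial state to $q$, then $w_1uw_2\in L$ for every loop $u$ at $q$.

Now suppose $\Gamma$ acts geometrically on $X\times T$, with $X$ a proper $\CAT(0)$ space. Fix $o\in X$ and a vertex $v_0\in T$, and let $\Lambda$ be the stabiliser of $v_0$. For a vertex $v$ and $r\geq0$, set
\[\Gamma(v,r)=\{\gamma\in\Gamma\mid d(o,\gamma o)\leq r\text{ and }d(v,\gamma v_0)\leq r\}.\]

\begin{lem}\label{lem:basic}
For each $r$ there is a number $N(r)$ such that $|\Gamma(v,r)|\leq N(r)$ for all $v$. If $r$ is large enough, every $\Gamma(v,r)$ is non-empty. The subgroup $\Lambda$ is commensurated and acts geometrically on $X$.
\end{lem}
\begin{proof}
If $\gamma,\gamma'\in\Gamma(v,r)$, then $\gamma^{-1}\gamma'$ lies in the finite set $\Gamma(v_0,2r)$. Non-emptiness follows from cocompactness. As $T$ is locally finite, all vertex stabilisers are commensurable.

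The action of $\Lambda$ on $X$ is proper since that of $\Gamma$ on $X\times T$ is. For large $r$, each $x\in X$ is within distance $r$ of some $\gamma o$ with $d(v_0,\gamma v_0)\leq r$. The elements satisfying the last inequality form finitely many cosets $\Lambda\gamma_i$, so $\Lambda$ acts cocompactly.
\end{proof}

The next lemma verifies the hypothesis of Theorem \ref{thm:orbit} in our applications. It is well known.

\begin{lem}\label{lem:nomeasure}
Let $G$ be a finite product of groups, each of which is a connected semisimple Lie group with finite centre, or the group of rational points of a simply connected almost simple group over a non-archimedean local field. Let $X$ be the product of the associated symmetric spaces and Bruhat--Tits buildings. Then no uniform lattice in $G$ preserves a probability measure on $\partial X$.
\end{lem}
\begin{proof}
A measure preserved by a uniform lattice $\Lambda$ can be averaged over $G/\Lambda$ to give a $G$-invariant one. The boundary $\partial X$ is the spherical building of $G$. Sending a point to the open simplex containing it is an equivariant Borel map to a finite union of spaces $G/P$, with $P$ a proper parabolic subgroup. Since $G$ is unimodular and $P$ is not, $G/P$ has no invariant measure.
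\end{proof}

We will use the following result of Margolis to extend an action of a commensurated subgroup.

\begin{prop}[{\cite[\S3]{Mar}}]\label{prop:engulf}
Let $\Lambda\leq\Gamma$ be a commensurated subgroup that is isomorphic to a uniform lattice in a connected centre-free semisimple Lie group with no compact factors.
\begin{enumerate}
\item If $\Lambda$ is uniformly commensurated, then $\Gamma$ acts isometrically on a symmetric space of non-compact type in such a way that the action of $\Lambda$ is geometric.
\item If no finite index subgroup of $\Lambda$ has a uniform lattice of $\PSL(2,\bbR)$ as a direct factor, then $\Lambda$ is uniformly commensurated.
\end{enumerate}
\end{prop}

\section{Invariant measures and vertical normal forms}\label{sec:vertical}

Throughout this section and the next, $\Gamma$, $X$ and $T$ are as in Theorem \ref{thm:orbit}, and we keep the notation of Section \ref{sec:prelim}.

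We first simplify $T$. Replace it by the union of its bi-infinite geodesics, and then suppress the vertices of valence two. As $\Gamma$ acts cocompactly, the new tree is equivariantly quasi-isometric to the old one, and the new vertex stabilisers are commensurable to the old ones. Preserving a probability measure on $\partial X$ is a commensurability invariant, by averaging over cosets. We may therefore assume that
\[3\leq\deg(v)\leq b\qquad\text{for every vertex }v\text{ of }T,\]
for some constant $b$, and that $\Lambda$ preserves no probability measure on $\partial X$.

Fix an integer $D\geq1$ such that every element of $A$ moves $o$ and $v_0$ by at most $D$, and every set $\Gamma(y,D)$ is non-empty. For each vertex $y$, choose $\beta_y\in\Gamma(y,D)$ and let $w_y\in L$ be the word representing it. We call $w_y$ a \emph{vertical normal form}. Its positions in the two factors at time $t$ are
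\[x_y(t)=w_y(t)\,o\in X\qquad\text{and}\qquad v_y(t)=w_y(t)\,v_0\in T.\]

Let $V_n$ be the sphere of radius $n$ about $v_0$. For $y\in V_n$, let $y_0=v_0,y_1,\dots,y_n=y$ be the vertices of $[v_0,y]$. By the Milnor--Schwarz lemma there is a constant $C$ such that
\begin{equation}\label{eqn:length}
|w_y|\leq Cn\qquad\text{for all }n\geq1\text{ and }y\in V_n.
\end{equation}
Let $\bbP_n$ be the probability measure on $V_n$ given by the non-backtracking random walk from $v_0$, so that for $n\geq1$
\begin{equation}\label{eqn:walk}
\bbP_n(y)=\frac1{\deg(y_0)}\prod_{0<i<n}\frac1{\deg(y_i)-1}.
\end{equation}
We write $\bbE_n$ for the corresponding expectation. Since $\Lambda$ fixes $v_0$, \emph{the measure $\bbP_n$ is $\Lambda$-invariant}.

\begin{prop}\label{prop:tight}
For every $\epsilon>0$ there is a number $R$ such that
\[\bbP_n\{y\mid d(o,x_y(t))>R\}\leq\epsilon\qquad\text{for all }n\geq1\text{ and }t\geq0.\]
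\end{prop}
\begin{proof}
Let $\lambda\in\Lambda$. Both $\lambda\beta_y$ and $\beta_{\lambda y}$ lie in $\Gamma(\lambda y,r_\lambda)$, where $r_\lambda=D+d(o,\lambda o)$. Hence $\beta_{\lambda y}^{-1}\lambda\beta_y\in\Gamma(v_0,2r_\lambda)$, and so $d_A(\lambda\beta_y,\beta_{\lambda y})$ is bounded independently of $y$. Apply (\ref{eqn:ft}) to the path $w_y$ starting at $\lambda$ and the path $w_{\lambda y}$ starting at $1$. This gives a constant $K_\lambda$ such that
\begin{equation}\label{eqn:equiv}
d(\lambda x_y(t),x_{\lambda y}(t))\leq K_\lambda\qquad\text{for all }y\text{ and }t.
\end{equation}

Suppose the proposition fails for some $\epsilon$. Then there are $n_i$ and $t_i$ such that the distribution $\nu_i$ of $x_y(t_i)$ under $\bbP_{n_i}$ gives mass greater than $\epsilon$ to the complement of the ball of radius $i$ about $o$. The space $\overline X=X\cup\partial X$ is compact and metrisable. After passing to a subsequence, $\nu_i$ converges weakly to a probability measure $\nu$ on $\overline X$, and $\nu(\partial X)\geq\epsilon$. We will show that $\nu|_{\partial X}$ is $\Lambda$-invariant, which is a contradiction.

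Let $\lambda\in\Lambda$ and let $f$ be a continuous function on $\overline X$. For $r>0$, define a continuous function $\chi_r$ on $\overline X$ by setting $\chi_r=1$ on $\partial X$ and
\[\chi_r(x)=\min\{1,\max\{0,d(o,x)/r-1\}\}\qquad\text{for }x\in X.\]
Put $f_r=f\chi_r$ and
\[\eta(r)=\sup\{|f_r(x)-f_r(x')| : x,x'\in X,\ d(x,x')\leq K_\lambda\}.\]
The function $\chi_r$ is $\frac1r$-Lipschitz on $X$ and vanishes on the ball of radius $r$ about $o$. Also, a sequence at bounded distance from a sequence converging to $\xi\in\partial X$ converges to $\xi$. By compactness of $\overline X$, it follows that $\eta(r)\to0$ as $r\to\infty$.

Using the $\Lambda$-invariance of $\bbP_{n_i}$ and then (\ref{eqn:equiv}), we get
\[\Bigl|\int f_r\circ\lambda\,d\nu_i-\int f_r\,d\nu_i\Bigr|=\bigl|\bbE_{n_i}\bigl[f_r(\lambda x_y(t_i))-f_r(x_{\lambda y}(t_i))\bigr]\bigr|\leq\eta(r).\]
Let $i\to\infty$ and then $r\to\infty$. By dominated convergence, $\int_{\partial X}f\circ\lambda\,d\nu=\int_{\partial X}f\,d\nu$, as required.
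\end{proof}

We now fix $R\geq D$ satisfying Proposition \ref{prop:tight} for
\[\epsilon=\frac1{8(2D+1)(C+1)}.\]

\begin{defn}\label{defn:good}
Let $y$ be a vertex and let $t\in\{0,\dots,|w_y|\}$. The time $t$ is \emph{near} for $y$ if $d(o,x_y(t))\leq R$, and is \emph{far} otherwise. It is \emph{good} for $y$ if:
\begin{enumerate}
\item $v_y(t)$ is within distance $D$ of $[v_0,y]$;\label{item:track}
\item in every interval of $\{0,\dots,|w_y|\}$ containing $t$, more than half of the times are near.\label{item:maximal}
\end{enumerate}
For $q\in\Sigma$, let $Z_q(y)$ be the set of good times at which the automaton reading $w_y$ is in state $q$.
\end{defn}

Taking the interval $\{t\}$ in (\ref{item:maximal}) shows that good times are near.

\begin{lem}\label{lem:good}
There are a state $q$, a constant $c>0$ and infinitely many $n$ such that $\bbE_n|Z_q(y)|\geq cn$.
\end{lem}
\begin{proof}
Let $n\geq1$ and $y\in V_n$. The sequence $v_y(0),\dots,v_y(|w_y|),y$ runs from $v_0$ to $y$ in steps of length at most $D$. As $T$ is a tree, each $y_r$ is within distance $D$ of some $v_y(t)$. A single $t$ accounts for at most $2D+1$ values of $r$. Thus at least $n/(2D+1)$ times satisfy condition (\ref{item:track}).

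Let $B$ be the set of far times for $y$. The times failing condition (\ref{item:maximal}) form the union of the intervals $I$ with $|I|\leq2|I\cap B|$. A minimal subfamily with the same union covers each point at most twice, so at most $4|B|$ times fail (\ref{item:maximal}). By (\ref{eqn:length}) and the choice of $R$,
\[4\,\bbE_n|B|\leq4\epsilon(Cn+1)\leq\frac n{2(2D+1)}.\]
The expected number of good times is therefore at least $n/(2(2D+1))$. The lemma follows by the pigeonhole principle, with $c=1/(2(2D+1)|\Sigma|)$.
\end{proof}

\section{Building discrete orbits}\label{sec:building}

Fix $q$ and $c$ as in Lemma \ref{lem:good}, and let $\mathcal N$ be the infinite set of $n\geq1$ for which $\bbE_n|Z_q(y)|\geq cn$. The technical result of this section is the following.

\begin{thm}\label{thm:loops}
Let $\Delta\leq\Gamma$ be the subgroup generated by the values of the loops at $q$. Then $\Delta$ fixes a point of $X$ and acts cocompactly on $T$.
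\end{thm}

We deduce Theorem \ref{thm:orbit} first.

\begin{proof}[Proof of Theorem \ref{thm:orbit}]
Let $x$ be a point fixed by $\Delta$. Its stabiliser contains $\Delta$, so acts cocompactly on $T$. Since $\Delta$ has finitely many orbits of vertices, there is a finite set $F\subseteq\Gamma$ with $\Gamma=\Delta F\Lambda$. Taking inverses gives $\Gamma=\Lambda F^{-1}\Delta$, so $\Gamma x=\Lambda F^{-1}x$ is a finite union of $\Lambda$-orbits. As $\Lambda$ acts properly on $X$, this set has finite intersection with each bounded set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loops}]
The proof has five parts. In Parts 1--3 we suppose that $u$ is a loop at $q$ with
\[M=d(o,\overline uo)>4R,\]
and derive a contradiction. All constants in these parts may depend on $u$, but not on $n$.

\medskip
\textbf{Part 1: Inserting a loop.}
Let $\Omega_n$ be the set of pairs $(y,t)$ with $y\in V_n$ and $t\in Z_q(y)$. For $(y,t)\in\Omega_n$, let $W_{y,t}$ be the word obtained by inserting $u$ into $w_y$ after its first $t$ letters. Then $W_{y,t}\in L$. Put $g=w_y(t)\,\overline u\,w_y(t)^{-1}$, so that
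\begin{align*}
W_{y,t}(s)&=w_y(s)&&\text{for }s\leq t,\\
W_{y,t}(s+|u|)&=g\,w_y(s)&&\text{for }s\geq t.
\end{align*}
The value of $W_{y,t}$ is $\Phi(y,t)=g\beta_y$.

We have $d(x_y(t),gx_y(t))=M$ and $d(o,x_y(t))\leq R$. If $s\geq t$ is near for $y$, then $d(gx_y(s),gx_y(t))\leq2R$, and hence
\begin{equation}\label{eqn:far}
d(o,W_{y,t}(s+|u|)\,o)\geq M-3R>R.
\end{equation}
Similarly, $d(g\beta_yo,gx_y(t))\leq D+R\leq2R$ gives
\begin{equation}\label{eqn:bounded}
d(o,\Phi(y,t)\,o)\leq M+3R.
\end{equation}

We claim that the fibres of $\Phi:\Omega_n\to\Gamma$ have bounded size. Suppose $\Phi(y,t)=\Phi(y',t')$ with $t\leq t'$. Since $L\to\Gamma$ is injective, $W_{y,t}=W_{y',t'}$; call this word $W$. In particular $|w_y|=|w_{y'}|$.

Assume that $t'\geq t+|u|$, and consider the interval $I=\{t,\dots,t'-|u|\}$. As $t$ is good for $y$, more than half of the times $s\in I$ are near for $y$. For each such $s$ we have $s+|u|\leq t'$, so $W(s+|u|)=w_{y'}(s+|u|)$. By (\ref{eqn:far}), the time $s+|u|$ is far for $y'$. Thus more than half of the times in $I+|u|$ are far for $y'$. This interval contains $t'$, which contradicts the fact that $t'$ is good for $y'$.

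Therefore $t'-t<|u|$, and at most $|u|$ values of $t$ occur in a fibre of $\Phi$. The word $W$ and the time $t$ determine $w_y$, hence $\beta_y$. The vertex $y$ is within distance $D$ of $\beta_yv_0$, which leaves at most $b^{D+1}$ possibilities. This proves the claim.

Now set $z(y,t)=\Phi(y,t)v_0$. By (\ref{eqn:bounded}) and Lemma \ref{lem:basic}, each fibre of the map $z$ from $\Omega_n$ to the vertices of $T$ has at most
\[N_1=|u|\,b^{D+1}N(M+3R)\]
elements.

\medskip
\textbf{Part 2: Comparing weights.}
For a vertex $v$, let $\theta(v)=1/(\deg(v)-1)$. This function is $\Gamma$-invariant and takes values in $[\frac1b,\frac12]$. Let $\mu(y)$ be the product of $\theta(v)$ over all vertices $v$ of $[v_0,y]$. By (\ref{eqn:walk}), $\mu(y)\leq\bbP_n(y)\leq b\mu(y)$ for $n\geq1$ and $y\in V_n$. In particular,
\begin{equation}\label{eqn:mass}
\sum_{z\in V_\ell}\mu(z)\leq1\qquad\text{for all }\ell\geq0.
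\end{equation}

Set $E=D|u|+3D+2$. Let $(y,t)\in\Omega_n$, and write $z=z(y,t)$ and $\ell=d(v_0,z)$. We claim that
\begin{equation}\label{eqn:weights}
\ell\leq n+E\qquad\text{and}\qquad\mu(y)\leq b^E\,2^{\ell-n}\mu(z).
\end{equation}

Since $t$ is good, there is a vertex $p\in[v_0,y]$ with $d(p,v_y(t))\leq D$. Let $g$ be as in Part 1. It moves $v_y(t)$ by $d(v_0,\overline uv_0)\leq D|u|$, so $d(p,gp)\leq D|u|+2D$. Also $d(gy,z)=d(y,\beta_yv_0)\leq D$. As $T$ is a tree,
\[[v_0,z]\subseteq[v_0,p]\cup[p,gp]\cup g[p,y]\cup[gy,z].\]
The second and fourth segments have at most $E$ vertices between them.

Let $J$ be the set of vertices of $[v_0,z]$ that lie in $[v_0,p]$ or in $g([p,y]\setminus\{p\})$. Then $\ell+1-E\leq|J|\leq\ell+1$. Map $J$ to $[v_0,y]$ by the identity on $J\cap[v_0,p]$, and by $g^{-1}$ on the rest of $J$. This map is injective and preserves $\theta$. Hence $|J|\leq n+1$, which gives $\ell\leq n+E$. Moreover,
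\[\mu(y)\leq2^{-(n+1-|J|)}\prod_{v\in J}\theta(v)\leq2^{\ell-n}\prod_{v\in J}\theta(v)\leq2^{\ell-n}\,b^E\mu(z).\]
This proves (\ref{eqn:weights}).

\medskip
\textbf{Part 3: $\Delta$ fixes a point of $X$.}
Let $n\in\mathcal N$. Combining the bound on fibres from Part 1 with (\ref{eqn:weights}) and (\ref{eqn:mass}), we obtain
\begin{align*}
cn\leq\sum_{(y,t)\in\Omega_n}\bbP_n(y)&\leq b^{E+1}N_1\sum_{\ell=0}^{n+E}2^{\ell-n}\sum_{z\in V_\ell}\mu(z)\\
&\leq(2b)^{E+1}N_1.
\end{align*}
The right-hand side is independent of $n$ and $\mathcal N$ is infinite, so this is a contradiction.

Thus $d(o,\overline uo)\leq4R$ for every loop $u$ at $q$. The values of these loops form a monoid. Since $X$ is proper, the closure of its image in $\Isom(X)$ is compact. A compact submonoid of a topological group is a subgroup, so this closure contains the image of $\Delta$. Therefore $\Delta$ has a bounded orbit in $X$, and fixes a point by \cite[Corollary II.2.8]{BH}.

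\medskip
\textbf{Part 4: An invariant subtree.}
Let $T'$ be the convex hull of $\Delta v_0$, which is the union of the segments $[v_0,\delta v_0]$ for $\delta\in\Delta$. We show that $\Delta$ acts cocompactly on $T'$.

Any prefix of a loop at $q$ can be completed to a loop at $q$ by adding at most $|\Sigma|$ letters. Hence the path in the Cayley graph that starts at $1$ and is labelled by a loop stays within distance $|\Sigma|$ of $\Delta$. Each $\delta\in\Delta$ is a product of values of loops and their inverses, so it is joined to $1$ by a path in the $|\Sigma|$-neighbourhood of $\Delta$. Projecting this path to $T$ shows that $[v_0,\delta v_0]$ lies within distance $D(|\Sigma|+1)$ of $\Delta v_0$. Since $T$ is locally finite, the action on $T'$ is cocompact.

\medskip
\textbf{Part 5: The subtree is all of $T$.}
Suppose $T'\neq T$. By Part 4, there is an integer $\rho$ such that every ball of radius $\rho$ about a vertex of $T$ contains a vertex outside $T'$. The same holds for each translate $\gamma T'$. Set $a=2\rho+1$.

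Suppose the non-backtracking walk has reached $y_i$. Consider a vertex that it can reach in $\rho+1$ further steps. Every vertex in the ball of radius $\rho$ about this vertex can be reached in at most $a$ steps from $y_i$. Hence, whatever its past, the walk visits a vertex outside $\gamma T'$ during its next $a$ steps with probability at least $b^{-a}$.

For $m\geq1$, let $\mathcal E_{n,m}$ be the set of $y\in V_n$ for which there exist $r\leq n-m$ and $\gamma\in\Gamma(y_r,R)$ with $[y_r,y_{r+m}]\subseteq\gamma T'$. Once $y_r$ is known there are at most $N(R)$ choices of $\gamma$. Conditioning on $y_r$ and summing over $r$ therefore gives
\begin{equation}\label{eqn:rare}
\bbP_n(\mathcal E_{n,m})\leq(n+1)N(R)(1-b^{-a})^{\lfloor m/a\rfloor}.
\end{equation}

On the other hand, let $n\in\mathcal N$ be large. Since $|Z_q(y)|\leq(C+1)n$ and $\bbE_n|Z_q(y)|\geq cn$,
\begin{equation}\label{eqn:common}
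\bbP_n\{y\mid|Z_q(y)|\geq cn/2\}\geq\frac c{2(C+1)}.
\end{equation}
Fix $y$ with $|Z_q(y)|\geq cn/2$. The subword of $w_y$ between two times in $Z_q(y)$ is a loop at $q$. Thus the elements $w_y(t)$, for $t\in Z_q(y)$, lie in a single left coset of $\Delta$. They are also distinct, since otherwise deleting a loop would give a second word in $L$ representing $\beta_y$.

For $t\in Z_q(y)$, let $y_{r(t)}$ be the vertex of $[v_0,y]$ closest to $v_y(t)$. As $t$ is good and $D\leq R$, we have $w_y(t)\in\Gamma(y_{r(t)},R)$. So $r(t)$ takes at least $cn/(2N(R))$ different values. Hence there are $t,t'\in Z_q(y)$ with
\[r(t')-r(t)\geq m_n:=\Bigl\lceil\frac{cn}{2N(R)}\Bigr\rceil-1\geq1.\]
Let $\gamma=w_y(t)$. Both $v_y(t)$ and $v_y(t')$ lie in the subtree $\gamma T'$. Their projections to $[v_0,y]$ are distinct, so the geodesic joining them contains $[y_{r(t)},y_{r(t')}]$. Therefore $y\in\mathcal E_{n,m_n}$.

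By (\ref{eqn:common}), $\bbP_n(\mathcal E_{n,m_n})$ is bounded away from zero for large $n\in\mathcal N$. But $m_n$ grows linearly in $n$, so (\ref{eqn:rare}) says that this probability tends to zero. This contradiction shows that $T'=T$. By Part 4, $\Delta$ acts cocompactly on $T$.
\end{proof}

\section{Applications to lattices and low dimensional groups}\label{sec:app}

Theorem \ref{thm:main} and Corollaries \ref{cor:gog} and \ref{cor:cd3} all follow from the next proposition.

\begin{prop}\label{prop:split}
Let $\Gamma$ be a biautomatic group acting geometrically on $X\times T$, where $X$ is a symmetric space of non-compact type. Let $\pi:\Gamma\to\Isom(X)$ be the action on $X$, and let $\Lambda$ be the stabiliser of a vertex $v_0\in T$. Then $\pi(\Gamma)$ is discrete.

Moreover, there are a finite index subgroup $\Lambda_1\leq\Lambda$ and a non-abelian free subgroup $F\leq\ker(\pi)$, acting geometrically on $T$, such that $\Lambda_1F\cong\Lambda_1\times F$ has finite index in $\Gamma$. If $T$ is leafless, then $\Lambda_1$ acts trivially on $T$.
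\end{prop}
\begin{proof}
By Lemma \ref{lem:basic}, $\pi(\Lambda)\cap\Isom(X)^\circ$ is a uniform lattice in $\Isom(X)^\circ$. So $\Lambda$ preserves no probability measure on $\partial X$, by Lemma \ref{lem:nomeasure}. Theorem \ref{thm:orbit} now gives a closed discrete orbit $\Gamma x\subseteq X$.

Let $G$ be the closure of $\pi(\Gamma)$ in $\Isom(X)$, which is a Lie group. It preserves $\Gamma x$, so $G^\circ$ fixes $x$. The fixed set of $G^\circ$ is thus non-empty, closed and convex, and it is $\Gamma$-invariant because $G^\circ$ is normal in $G$. The distance to this set is a convex function, and is bounded since $\Gamma$ acts cocompactly on $X$. It is therefore constant on each geodesic line, hence identically zero. Thus $G^\circ$ is trivial and $\pi(\Gamma)$ is discrete.

Since $\pi(\Lambda)$ is cocompact, it has finite index in $\pi(\Gamma)$. Put $J=\ker(\pi)$. Then $J\Lambda$ has finite index in $\Gamma$, so $J$ acts cocompactly on $T$. It acts properly because $J\cap\Lambda$ is finite. Hence $J$ is finitely generated and has a free subgroup $F$ of finite index, which is non-abelian as $T$ has infinitely many ends.

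The $\Lambda$-conjugates of an element of $J$ lie in $J$ and all move $v_0$ by the same distance, so there are only finitely many of them. As $J$ is finitely generated, its centraliser $\Lambda_1$ in $\Lambda$ has finite index. The group $\Lambda_1\cap F$ is finite, hence trivial. Thus $\Lambda_1F\cong\Lambda_1\times F$, and this subgroup has finite index in $\Lambda J$, hence in $\Gamma$.

Finally, each element of $\Lambda_1$ commutes with the cocompact group $F$. It therefore has bounded displacement on $T$, and so fixes every end. If $T$ is leafless, such an automorphism is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $H$ acts geometrically, with finite kernel, on its symmetric space $X$. So $\Gamma$ acts geometrically on $X\times T$, and Proposition \ref{prop:split} applies. As $\pi(\Gamma)$ is discrete, so is the projection of $\Gamma$ to $H$.

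The subgroup $\Lambda_1$ acts trivially on $T$ and geometrically on $X$, so is a uniform lattice in $H$. The projection of $\Lambda_1\times F$ to $\Aut(T)$ is the image of $F$, which is discrete. Hence the projection of $\Gamma$ to $\Aut(T)$ is also discrete. The last assertion follows because a finite index subgroup of $\Gamma$ is again a uniform lattice.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:arith}]
Let $\Gamma\leq\bfG(k)$ be commensurable to $\bfG(\mathcal O_S)$, and let $G$ be the product of the groups $\bfG(k_s)$ for $s\in S\setminus\{w\}$. Since $\bfG$ is $k$-anisotropic, $\Gamma$ is a uniform lattice in $G\times\bfG(k_w)$ \cite[Theorem 5.7]{PR}.

Let $X$ be the product of the symmetric spaces and buildings associated to $G$. Let $T$ be the building of $\bfG(k_w)$, which is a tree because the $k_w$-rank is one. Then $\Gamma$ acts geometrically on $X\times T$, and a vertex stabiliser projects to a uniform lattice in $G$. If $\Gamma$ is biautomatic, Lemma \ref{lem:nomeasure} and Theorem \ref{thm:orbit} give a closed discrete orbit $\Gamma x\subseteq X$.

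Since $\bfG(k_w)$ is non-compact, strong approximation says that $\bfG(\mathcal O_S)$ is dense in $G$ \cite[Theorem 7.12]{PR}. The closure of the projection of $\Gamma$ to $G$ therefore has finite index, and so contains $\bfG(k_v)^\circ$. Hence $\Gamma x$ contains the orbit $\bfG(k_v)^\circ x$. This orbit is a copy of the symmetric space of $\bfG(k_v)$, which has positive dimension. This contradicts discreteness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gog}]
By Proposition \ref{prop:engulf}, $\Gamma$ acts isometrically on a symmetric space $X$ of non-compact type, with $\Lambda$ acting geometrically. Let $T$ be the Bass--Serre tree. It is locally finite, $\Gamma$ acts on it cocompactly, and each vertex stabiliser acts geometrically on $X$. Thus $\Gamma$ acts geometrically on $X\times T$. Apply Proposition \ref{prop:split}, and replace $\Lambda_1$ by its intersection with the given subgroup $\Lambda$.
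\end{proof}

For the last corollary we need two further results. The first is Margolis's classification in dimension three.

\begin{thm}[{\cite[\S\S1 and 6]{Mar}}]\label{thm:margolis}
Let $\Gamma$ be a finitely generated group of cohomological dimension three with a model geometry not dominated by a locally finite graph. Then $\Gamma$ acts geometrically on $\bbH^3$, $\bbE^3$, $\Sol$ or $\bbH^2\times T$ for some tree $T$, or is a generalised Baumslag--Solitar group of rank two, or has an infinite cyclic commensurated subgroup.
\end{thm}

In the case of $\bbH^2\times T$, the action constructed in \cite[\S6]{Mar} is a diagonal action, as our convention requires.

\begin{thm}[{\cite{Val}}]\label{thm:valiunas}
If $B$ is a finitely generated abelian subgroup of a biautomatic group $\Gamma$, then the commensurator of $B$ in $\Gamma$ has finite image in the abstract commensurator of $B$.
\end{thm}

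\begin{proof}[Proof of Corollary \ref{cor:cd3}]
We go through the alternatives in Theorem \ref{thm:margolis}. If $\Gamma$ acts geometrically on $\bbH^3$, there is nothing to prove. If it acts geometrically on $\bbH^2\times T$, then Proposition \ref{prop:split} shows that it is virtually $\Lambda_1\times F$. Here $\Lambda_1$ is torsion-free and acts geometrically on $\bbH^2$, so is a closed hyperbolic surface group.

In each remaining case, $\Gamma$ has a commensurated subgroup $B\cong\bbZ^m$ with $m\geq1$. By Theorem \ref{thm:valiunas}, the kernel $\Gamma_0$ of the map from $\Gamma$ to the abstract commensurator of $B$ has finite index. It is therefore finitely generated, and it contains $B$. Each of its generators centralises a finite index subgroup of $B$, so $\Gamma_0$ has infinite centre.
\end{proof}

\end{document}
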